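\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\chr}{\operatorname{char}}

\title{The exact range of Mohan Kumar's splitting criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
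A theorem of Mohan Kumar says that, over an algebraically closed field, a projective module of rank equal to the dimension splits off a free summand as soon as one of its generic sections is a complete intersection. We determine all ranks and dimensions in which this criterion holds for smooth affine algebras of characteristic zero and their polynomial extensions. The new ingredient is a counterexample of corank two in every rank $r\ge 2$, even or odd, over every algebraically closed field of characteristic different from $2$. The module is a direct sum of line bundles with trivial determinant. We also show that the criterion cannot be repaired by asking the generators of the section to be high powers.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how much a generic section of a projective module says about the splitting of that module. By a \emph{generic section} of a projective $A$-module $P$ of rank $r$ we mean an ideal $I\subset A$ of height $r$ for which there is a surjection $P\sur I$. We say that $P$ \emph{splits} if it has a unimodular element, that is, if $P\simeq Q\oplus A$ for some $Q$. The \emph{corank} of $P$ is $\dim(A)-r$.

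{\bf Throughout, $k$ is an algebraically closed field, varieties are integral and quasi-projective over $k$, and modules are finitely generated.}

\subsection{The range of the criterion}
Our starting point is the following result. Here $\mu(I)$ is the least number of generators of $I$.

\begin{theorem}[N. Mohan Kumar \cite{MK84}]\label{MK}
Let $A$ be a reduced affine $k$-algebra of dimension $d\ge 2$ and $P$ a projective $A$-module of rank $d$. If $P$ has a generic section $I$ with $\mu(I)=d$, then $P$ splits.
\end{theorem}

M. P. Murthy \cite{Mu} built on this to prove that, for smooth $A$, such a module splits exactly when its top Chern class vanishes. The article of S. Banerjee and M. K. Das \cite{BD} is motivated by the next question.

\begin{question}\label{Q}
Does the criterion of Theorem \ref{MK} survive in smaller rank? That is, if $P$ has rank $r<\dim(A)$ and a generic section $I$ with $\mu(I)=r$, must $P$ split?
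\end{question}

The known affirmative answers are in corank one. Extending work of S. M. Bhatwadekar and R. Sridharan \cite{BS01}, Banerjee and Das give such an answer for polynomial algebras $B[T]$ with $r=\dim(B)$ when $\chr(k)\ne2$. They give another for modules with trivial determinant over affine $\ol{\mathbb F}_p$-algebras of dimension at least $5$, where $p\ge5$. For smooth algebras of characteristic zero, corank one follows from the proof of Murthy's splitting conjecture by A. Asok, T. Bachmann and M. J. Hopkins \cite{ABH}, which was preceded by the cases of dimension $3$ and $4$ \cite{AF1,AF2}.

In corank two, the only negative answer that we know in the literature has $r=2$. Mohan Kumar \cite{MK85} constructed a non-free stably free module of rank two on a smooth affine fourfold, and the generic sections of such a module are complete intersections (cf. \cite[Lemma 2.8]{BS00}). Odd rank behaves differently in several related problems. A stably free module of odd rank with a rank one free complement always splits \cite{Ba}. On a smooth real affine variety of odd dimension $d$, the top Chern class decides splitting in rank $d$, although it does not in even dimension \cite{BDM}; see also \cite{Sr}. One might therefore hope for a better answer to Question \ref{Q} in odd rank.

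We prove that the answer is negative in corank two in all ranks at once [Theorem \ref{main}].

\begin{theorem}\label{A}
Assume that $\chr(k)\ne 2$ and let $r\ge 2$. There exist a smooth rational affine $k$-domain $A$ of dimension $r+2$ and a projective $A$-module $P$ of rank $r$ such that:
\begin{enumerate}
\item $P$ is a direct sum of modules of rank one, and $\det(P)\simeq A$;
\item $P$ has a generic section $I=\langle a_1,\dots,a_r\rangle$, and $A/I$ is a smooth domain;
\item $P$ does not split.
\end{enumerate}
\end{theorem}

The ideal $I$ is thus a generic section both of $P$ and of $A^r$. In particular $c_r(P)=0$, so Murthy's Chern class criterion also fails in corank two in every rank $r\ge2$. The field $k=\ol{\mathbb F}_p$ with $p$ odd is allowed, so the theorem of Banerjee and Das on $\ol{\mathbb F}_p$-algebras does not extend to corank two in any dimension $d\ge4$.

Together with the affirmative results recalled above, Theorem \ref{A} answers Question \ref{Q} completely for smooth algebras of characteristic zero [Theorem \ref{range}].

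\begin{theorem}\label{B}
Assume that $\chr(k)=0$. For integers $r,d\ge1$ and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item For every smooth affine $k$-domain $B$ of dimension $d$, every projective $B[T_1,\dots,T_n]$-module of rank $r$ having a generic section $I$ with $\mu(I)=r$ splits.
\item Either $r=1$ or $r\ge d-1$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) is a direct consequence of \cite{Mu,ABH}. Our contribution is the converse.

Here is the idea behind Theorem \ref{A}. We take $\Spec(A)$ to be the complement of the zero section in a line bundle over a smooth affine variety $Y$ of dimension $r+1$. A nowhere vanishing section of $P^*$ would produce a cycle on $Y$ satisfying two equations, one of which involves the first Steenrod square. We choose $Y$ inside a projective variety so that two degree functions modulo $2$ remain well defined on the curves of $Y$. The Wu formula then shows that the two equations have no common solution.

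Several of these ideas have a history. The use of a boundary that forces divisibility of degrees goes back to \cite{MK85}; see \cite{We} for a cohomological reading. We produce our boundary by combining J. Koll\'ar's argument with finite maps having small fibres \cite{Ko} and the covers of S. Bloch and D. Gieseker \cite{BG}. Asok, Fasel and Hopkins \cite{AFH} used the Steenrod square on hypersurface complements, in the same spirit, to obstruct algebraizability. What we add is the obstruction of Proposition \ref{obs} and the configuration of Section \ref{ex}. That configuration makes the section a complete intersection and works regardless of the parity of $r$.

\subsection{Powers of the generators}
Obstructions in this subject often disappear when generators are replaced by suitable powers. A. A. Suslin's theorem on factorial rows \cite{Su} and M. Boraty\'nski's theorem \cite{Bo} are the standard examples. Since the obstruction behind Theorem \ref{A} is $2$-primary, it is natural to look for such a version of Theorem \ref{MK} in higher corank. We show that there is none, because obstructions occur at all odd primes different from the characteristic [Theorem \ref{powers}].

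\begin{theorem}\label{C}
Let $k$ have any characteristic, and let $r\ge3$ and $N\ge1$. There exist a smooth affine $k$-domain $A$ and a projective $A$-module $P$ of rank $r$ with trivial determinant, such that $P$ has a generic section of the form $\langle a_1^N,\dots,a_r^N\rangle$ and does not split.
\end{theorem}

\section{Preliminaries}

In this section we collect the tools that we need. Fix a prime $\ell\ne\chr(k)$. For a smooth variety $Y$ we write $\Ch^i(Y)=\CH^i(Y)/\ell$, which is the motivic cohomology group $H^{2i,i}(Y,\mathbb Z/\ell)$. For a vector bundle $E$ on $Y$, let $\Th(E)$ be its Thom space, and let $w(E)\in\Ch^{\ell-1}(Y)$ be the sum of the $(\ell-1)$-th powers of its Chern roots. Thus $w(E)=c_1(E)$ when $\ell=2$.

We denote by $S$ the first reduced power operation of V. Voevodsky. It is additive and natural, and it raises the bidegree by $(2\ell-2,\ell-1)$. We apply it only to classes of bidegree $(2i,i)$ on smooth varieties and Thom spaces. The Bockstein of such a class is zero, so the Cartan formula takes the simple form below even for $\ell=2$.

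\begin{theorem}[{\cite[Sections 4, 9 and 14]{Vo}}]\label{V}
Let $Y$ be a smooth variety and $E$ a vector bundle of rank $r$ on $Y$, with Thom class $t_E$.
\begin{enumerate}
\item $S(xy)=S(x)y+xS(y)$, and $S(x)=x^\ell$ for $x\in \Ch^1(Y)$.
\item Multiplication by $t_E$ is an isomorphism $\Ch^i(Y)\to\widetilde H^{2i+2r,\,i+r}(\Th(E),\mathbb Z/\ell)$. The pullback of $t_E$ along the zero section is $c_r(E)$.
\item $S(t_E)=w(E)\,t_E$. Consequently, if $j:C\hookrightarrow Y$ is a smooth closed subvariety with normal bundle $\mathcal N$, then $S[C]=j_*w(\mathcal N)$.
\end{enumerate}
\end{theorem}

The next lemma is the Wu formula for curves. We include its short proof.

\begin{lemma}\label{Wu}
Let $\ell=2$, and let $X$ be a smooth projective variety of dimension $n$ with canonical class $K$. Then $\deg S(z)=\deg(Kz)$ in $\mathbb Z/2$ for every $z\in\Ch^{n-1}(X)$.
\end{lemma}

\begin{proof}
We may assume that $z$ is the class of an integral curve. Let $C$ be its normalization, of genus $g$. An embedding of $C$ in $\PP^3$ gives an embedding of $C$ in $X\times\PP^3$. If $\xi$ is the hyperplane class, then $[C]=z\xi^3+z'\xi^2$ for some $z'\in\Ch^n(X)$. Since $S(\xi^3)$, $S(\xi^2)$ and $S(z')$ vanish, we get $S[C]=S(z)\xi^3$. By Theorem \ref{V}(3), the degree of this class is the degree of the normal bundle of $C$. That degree equals $-\deg(Kz)+4\deg(\xi|_C)+2g-2$.
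\end{proof}

Our complete intersection sections will come from the following elementary form of linkage.

\begin{lemma}\label{link}
Let $F$ and $E$ be vector bundles of rank $r$ on a smooth variety $X$, and let $M:F\to E$ be a homomorphism. Let $b$ be a section of $F$ whose zero scheme $V$ is irreducible of codimension $r$, and let $Z$ be the zero scheme of $s=Mb$. Assume that $M$ is invertible at the generic point of $V$, and that $Z\setminus V$ is integral of codimension $r$, with closure $\Sigma$. Then:
\begin{enumerate}
\item $[\Sigma]=c_r(E)-c_r(F)$ in $\CH^r(X)$;
\item the subschemes $Z$ and $V$ coincide on $X\setminus\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible components of $Z$ are $V_{\rm red}$ and $\Sigma$. Hence $s$ is a regular section, and $Z$ is Cohen--Macaulay. The schemes $Z$ and $V$ agree at the generic point of $V$. Thus $[Z]=[V]+[\Sigma]$ as cycles, and (1) follows from \cite[Proposition 14.1]{Fu}. On $X\setminus\Sigma$, the ideal of $V$ in $\OO_Z$ vanishes at the only generic point of $Z$. As $Z$ has no embedded components, this ideal is zero.
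\end{proof}

Finally we recall two standard facts.
\begin{itemize}
\item \emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3]{Jo83}. A general hyperplane section of a smooth locally closed subvariety of a projective space, of dimension at least two, is smooth and irreducible.
\item \emph{Jouanolou's device} \cite{Jo73}. Every smooth variety $Y_0$ carries a torsor $Y\to Y_0$ under a vector bundle with $Y$ affine. The pullback identifies the Chow rings of $Y_0$ and $Y$.
\end{itemize}

\section{An obstruction to splitting on a punctured line bundle}

\begin{definition}
Let $H$ be a line bundle on a variety $Y$. We denote by $Y_H$ the complement of the zero section in the total space of $H$.
\end{definition}

The pullback of $H$ to $Y_H$ is trivial. If $Y$ is smooth and affine, then so is $Y_H$.

\begin{proposition}\label{obs}
Let $Y$ be a smooth variety, $H$ a line bundle on $Y$ with class $h\in\Ch^1(Y)$, and $E$ a vector bundle of rank $r$ on $Y$. Suppose that the pullback of $E$ to $Y_H$ has a nowhere vanishing section. Then there exists $\gamma\in\Ch^{r-1}(Y)$ such that
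\[
h\gamma=c_r(E)\qquad\text{and}\qquad S(\gamma)=\bigl(w(E)-h^{\ell-1}\bigr)\gamma .
\]
\end{proposition}

\begin{proof}
Let $\pi:T\to Y$ be the total space of $H$. The tautological section $t$ of $\pi^*H$ is invertible exactly on $Y_H$. Let $\sigma$ be a nowhere vanishing section of $\pi^*E$ on $Y_H$. For a large multiple $m$ of $\ell$, the section $t^m\sigma$ extends to a section of $\pi^*E'$ on $T$, where $E'=E\otimes H^{\otimes m}$. The bundles $E$ and $E'$ have the same Chern classes modulo $\ell$.

We view the extended section as a $Y$-morphism from $T$ to the total space of $E'$. It sends $Y_H$ into the complement of the zero section, so it induces a map $\phi:\Th(H)\to\Th(E')$. By Theorem \ref{V}(2) there is a unique $\gamma\in\Ch^{r-1}(Y)$ with
\[
\phi^*t_{E'}=\gamma\, t_H .
\]

We first pull this identity back along the zero section of $H$. Any section of $E'$ is homotopic to the zero section, so the left side becomes $c_r(E')=c_r(E)$. The right side becomes $h\gamma$. This is the first equation.

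Next we apply $S$. The map $\phi^*$ is linear over $\Ch^*(Y)$, so Theorem \ref{V} gives
\[
w(E)\gamma\,t_H=\bigl(S(\gamma)+h^{\ell-1}\gamma\bigr)t_H .
\]
The second equation follows by cancelling $t_H$.
\end{proof}

\section{Affine open sets whose boundary curves have even degree}

To exploit Proposition \ref{obs} we need invariants of one-cycles on an affine variety. The following lemma supplies them, while allowing one prescribed curve in the boundary.

\begin{lemma}\label{bdry}
Assume that $\chr(k)\ne2$. Let $X$ be a smooth projective variety of dimension $n\ge2$, let $\Sigma\subset X$ be an integral closed curve, and let $M_1,\dots,M_q$ be line bundles on $X$. There is a non-empty affine open set $Y\subset X\setminus\Sigma$ with the following property: each $M_i$ has even degree on every integral closed curve $C\subset X\setminus Y$ other than $\Sigma$.
\end{lemma}

\begin{proof}
Choose $b$ with $2^b>n$. There are an integral projective variety $X'$ and a finite surjective morphism $\pi:X'\to X$ such that each $\pi^*M_i$ is a $2^b$-th power. To see this for one very ample bundle, embed $X$ in $\PP^m$ and take a reduced irreducible component, dominating $X$, of its inverse image under the coordinatewise $2^b$-th power map of $\PP^m$. Every line bundle is a quotient of two very ample ones, so the general case follows by repeating this construction.

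Put $\Sigma'=\pi^{-1}(\Sigma)$, with ideal sheaf $\mathcal J$. Choose a very ample bundle $G$ on $X'$ such that $\mathcal J\otimes G$ is globally generated, and set
\[
\Lambda=H^0\bigl(X',\mathcal J\otimes G^{\otimes(n+1)}\bigr).
\]
Any $n+1$ distinct points of $X'\setminus\Sigma'$ impose independent conditions on $\Lambda$. Indeed, a product of one section of $\mathcal J\otimes G$ and $n$ sections of $G$ can be chosen to vanish at any $n$ of the points and not at the remaining one.

The $(n+1)$-tuples of distinct points of $X'\setminus\Sigma'$ lying in one fibre of $\pi$ form a scheme of dimension at most $n$. Therefore the members of $\Lambda$ that vanish on some such tuple form a constructible set of dimension less than $\dim\Lambda$. Pick a non-zero member outside this set, and let $D'$ be its zero locus. Then $D'\supset\Sigma'$, and $D'$ has at most $n$ points over each point of $X\setminus\Sigma$.

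Let $D=\pi(D')$ and $Y=X\setminus D$. Then $D$ contains $\Sigma$. It has pure codimension one, so it is the support of an effective Cartier divisor. The variety $X'\setminus D'$ is affine, and $\pi^{-1}(Y)$ is the complement of an effective Cartier divisor in it. Hence $\pi^{-1}(Y)$ is affine. By Chevalley's theorem on finite surjections, $Y$ is affine too.

Now let $C\ne\Sigma$ be an integral closed curve in $D$. Choose an integral curve $C'\subset D'$ mapping onto $C$, with degree $\nu$, say. The separable degree of $C'\to C$ is at most $n$. Its inseparable degree is odd, since $\chr(k)\neq2$. Hence $2^b$ does not divide $\nu$. But
\[
\nu\,(M_i\cdot C)=\pi^*M_i\cdot C'\equiv0\pmod{2^b},
\]
so $M_i\cdot C$ is even.
\end{proof}

\section{Failure of the criterion in corank two}\label{ex}

In this section $\chr(k)\ne2$, $\ell=2$ and $r\ge2$. We identify a zero-cycle on a projective variety with its degree in $\mathbb Z/2$.

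\begin{lemma}\label{ambient}
There exist a smooth rational projective variety $X$ of dimension $r+1$ and classes $h,e,\lambda_1,\dots,\lambda_r\in\Ch^1(X)$ such that, with $c=\lambda_1\cdots\lambda_r$,
\[
\lambda_1+\dots+\lambda_r=(r+1)h,\qquad he=0,\qquad h^{r+1}=hc=ec=1 .
\]
\end{lemma}

\begin{proof}
Let $W\subset\PP^{r+1}\times\PP^1$ be the hypersurface $x_0y_1=x_1y_0$. It is the blow-up of $\PP^{r+1}$ along the linear space $x_0=x_1=0$. Let $h$ and $f$ be the hyperplane classes of the two factors. On $W$ we have $f^2=0$ and $h^{r+1}=h^rf=1$.

Fix a point $z$ of that linear space and put $\Gamma=\{z\}\times\PP^1\subset W$. The normal bundle of $\Gamma$ in the product is trivial, and $W\cdot\Gamma=1$. So the normal bundle of $\Gamma$ in $W$ has degree $-1$. Let $X$ be the blow-up of $W$ along $\Gamma$, and let $e$ be the class of the exceptional divisor.

Since $\OO(1,0)$ is trivial on $\Gamma$, we have $he=0$. Up to sign, $e^{r+1}$ is the degree of the normal bundle of $\Gamma$, and $e^rf$ is $f\cdot\Gamma$ \cite[Corollary 4.2.2]{Fu}. Hence $e^{r+1}=e^rf=1$.

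Now define
\[
\lambda_1=f+(r+1)e,\qquad \lambda_2=h+f+e,\qquad \lambda_i=h+e\quad(3\le i\le r).
\]
Their sum is $(r-1)h+2f+2re=(r+1)h$. Using $he=0$ and $f^2=0$, we find
\begin{align*}
hc&=hf(h+f)h^{r-2}=h^rf=1,\\
ec&=e\bigl(f+(r+1)e\bigr)(f+e)e^{r-2}=e^rf+(r+1)(e^rf+e^{r+1})=1.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{main}
There exist a smooth rational affine $k$-domain $A$ of dimension $r+2$ and a direct sum $P$ of $r$ projective $A$-modules of rank one, with $\det(P)\simeq A$, such that:
\begin{enumerate}
\item $P$ maps onto a prime ideal $I=\langle a_1,\dots,a_r\rangle$ of height $r$, with $A/I$ smooth;
\item $P$ has no unimodular element.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Lemma \ref{ambient} and proceed in four steps.

\smallskip
\noindent\textbf{Step 1. The bundle and its section.}
Adding a large even multiple of an ample class does not change a class modulo $2$. So we can choose very ample bundles $G_1,\dots,G_r$ on $X$ such that $G_i$ has class $\lambda_i+h$ in $\Ch^1(X)$. Put
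\[
H=G_1\otimes\dots\otimes G_r,\qquad E=\bigoplus_{i=1}^r\,(G_i\otimes H).
\]
The class of $H$ is $(r+1)h+rh=h$, so the class of $G_i\otimes H$ is $\lambda_i$. Hence $c_r(E)=c$ in $\Ch^r(X)$. Moreover $\det(E)\simeq H^{\otimes(r+1)}$.

Choose general sections $a_1,\dots,a_r$ of $H$. Their zero scheme $V$ is a smooth irreducible curve. Given sections $m_{ij}$ of $G_i$, we put
\[
s_i=\sum_{j=1}^r m_{ij}a_j\in H^0(X,G_i\otimes H),\qquad s=(s_1,\dots,s_r)\in H^0(X,E).
\]
The bundle $G_i$ is very ample and the $a_j$ have no common zero on $X\setminus V$. Therefore the linear system formed by all the possible $s_i$ embeds $X\setminus V$ as a locally closed subvariety of a projective space.

We choose the rows of $M=(m_{ij})$ one after another, each of them general. By Bertini's theorem the zero scheme of $s$ on $X\setminus V$ is a smooth irreducible curve. Let $\Sigma$ be its closure. At each stage we may also require that the new row be independent of the earlier ones at a fixed point of $V$, as this is a non-empty open condition. Then $M:H^{\oplus r}\to E$ is invertible at the generic point of $V$. By Lemma \ref{link}, the zero scheme of $s$ equals $V$ away from $\Sigma$, and
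\begin{equation}\label{sigma}
[\Sigma]=c-h^r\quad\text{in }\Ch^r(X).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Two degree functions.}
From \eqref{sigma} and Lemma \ref{ambient} we get $h[\Sigma]=0$ and $e[\Sigma]=1$. Let $K$ be the canonical class of $X$. Since $e[\Sigma]=1$, there is $\epsilon\in\mathbb Z/2$ such that the class $m=h+K+\epsilon e$ satisfies $m[\Sigma]=0$. Since $he=0$, we also have
\begin{equation}\label{mh}
mh=(h+K)h .
\end{equation}

Apply Lemma \ref{bdry} to $\Sigma$, the bundle $H$, and a line bundle of class $m$. We obtain an affine open set $Y\subset X\setminus\Sigma$. Both $h$ and $m$ have even degree on every curve in $X\setminus Y$, including $\Sigma$. The kernel of $\Ch^r(X)\to\Ch^r(Y)$ is generated by the classes of these curves. Therefore
\begin{equation}\label{deg}
z\in\Ch^r(X),\quad z|_Y=0\qquad\Longrightarrow\qquad hz=mz=0 .
\end{equation}
In particular $V$ meets $Y$, because $h[V]=h^{r+1}=1$.

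\smallskip
\noindent\textbf{Step 3. The ring and the module.}
Let $A$ be the coordinate ring of $Y_H$. It is a smooth rational affine domain of dimension $r+2$. Let $P$ be the module of sections of the pullback of the dual bundle $E^*$. It is a direct sum of $r$ modules of rank one.

As $H$ becomes trivial on $Y_H$, the determinant of $P$ is trivial, and the $a_j$ become elements of $A$. The section $s$ defines a map $P\to A$. By Step 1 its image is $I=\langle a_1,\dots,a_r\rangle$. The scheme $\Spec(A/I)$ is a punctured line bundle over the smooth irreducible curve $V\cap Y$. So $A/I$ is a smooth domain of dimension two, and (1) holds.

\smallskip
\noindent\textbf{Step 4. The module does not split.}
Suppose that $P$ has a unimodular element. Then so does $P^*$, and the pullback of $E$ to $Y_H$ has a nowhere vanishing section. On $Y$ we have $c_r(E)=h^r$ by \eqref{sigma}, and $c_1(E)=(r+1)h$. Proposition \ref{obs} therefore gives $\gamma\in\Ch^{r-1}(Y)$ with
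\[
h\gamma=h^r,\qquad S(\gamma)=rh\gamma=rh^r .
\]
Choose $\delta\in\Ch^{r-1}(X)$ whose restriction to $Y$ is $\gamma-h^{r-1}$. Since $S(h^{r-1})=(r-1)h^r$, the two one-cycles $h\delta$ and $S(\delta)-h^r$ restrict to zero on $Y$. By \eqref{deg},
\begin{equation}\label{two}
mh\delta=0\qquad\text{and}\qquad hS(\delta)=h^{r+1}=1 .
\end{equation}
On the other hand, Lemma \ref{Wu} applied to $h\delta$ gives
\[
Kh\delta=S(h\delta)=h^2\delta+hS(\delta).
\]
With \eqref{mh} this yields $hS(\delta)=(h+K)h\delta=mh\delta$, which contradicts \eqref{two}. This proves (2).
\end{proof}

If a projective module $P$ of rank $r$ over a smooth affine domain has a generic section $I$ with $\mu(I)=r$, then $c_r(P)=0$. Indeed, $I$ defines the zero scheme of a regular section of $P^*$, and also of a regular section of the trivial bundle of rank $r$. So we obtain the following.

\begin{corollary}
For every $d\ge4$ there is a smooth affine variety of dimension $d$ over $k$ carrying a direct sum of $d-2$ line bundles whose first and top Chern classes vanish, and which has no nowhere vanishing section.
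\end{corollary}

We can now determine the range of the criterion.

\begin{theorem}\label{range}
Assume that $\chr(k)=0$, and let $r,d\ge1$ and $n\ge0$. Consider the projective modules of rank $r$ over rings $B[T_1,\dots,T_n]$, with $B$ a smooth affine $k$-domain of dimension $d$, that have a generic section $I$ with $\mu(I)=r$. All of these modules split if and only if $r=1$ or $r\ge d-1$.
\end{theorem}

\begin{proof}
Let $P$ be such a module. If $r=1$, then $P\simeq I$ is free.

Suppose that $r\ge2$ and $r\ge d-1$. By H. Lindel's theorem \cite{Li}, $P$ is extended from a projective $B$-module $P_0$. We have seen that $c_r(P)=0$, and restricting to $T_1=\dots=T_n=0$ gives $c_r(P_0)=0$. Hence $P_0$ splits: by Serre's theorem \cite{Se} if $r>d$, by \cite[Theorem 3.8]{Mu} if $r=d$, and by \cite[Theorem 2]{ABH} if $r=d-1$. So $P$ splits.

Suppose now that $2\le r\le d-2$. Take $A$, $P$ and $I$ as in Theorem \ref{main}, and let $B$ be a polynomial ring in $d-r-2$ variables over $A$. Extend $P$ and $I$ to $B[T_1,\dots,T_n]$. The extended ideal is a generic section generated by $r$ elements. A unimodular element of the extended module would specialize to one of $P$, so there is none.
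\end{proof}

\begin{remark}
The last paragraph of the proof works whenever $\chr(k)\ne2$. We make no claim about corank one in positive characteristic, nor about corank two in characteristic $2$. For singular $B$, the case of rank $\dim(B)-1$ over $B[T]$ is also outside the scope of this article.
\end{remark}

\section{Generic sections generated by powers}

Here we use Proposition \ref{obs} at an odd prime. We do not try to minimize the dimension, and this allows us to replace Lemma \ref{bdry} by a universal construction.

\begin{theorem}\label{powers}
Let $k$ have any characteristic, and let $r\ge3$ and $N\ge1$. There exist a smooth affine $k$-domain $A$ and a direct sum $P$ of $r$ projective $A$-modules of rank one, with $\det(P)\simeq A$, such that $P$ maps onto an ideal $\langle a_1^N,\dots,a_r^N\rangle$ of height $r$ and has no unimodular element.
\end{theorem}

\begin{proof}
Choose an odd prime $\ell\ne\chr(k)$ that does not divide $N$. Let $X$ be the product of $r$ copies of $\PP^{r+\ell}$. Denote by $H,L_2,\dots,L_r$ the pullbacks of $\OO(1)$ from the $r$ factors, and put
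\[
L_1=(L_2\otimes\dots\otimes L_r)^{-1},\qquad E=L_1\oplus\dots\oplus L_r .
\]
Let $h$ and $\lambda_i$ be the classes of $H$ and $L_i$. In degrees at most $r$, the ring $\Ch^*(X)$ coincides with the polynomial ring $\mathbb F_\ell[h,\lambda_2,\dots,\lambda_r]$.

\smallskip
\noindent\textbf{Step 1. The construction.}
Let $T$ be the total space of the bundle
\[
H^{\oplus r}\ \oplus\ \bigoplus_{i,j=1}^r\bigl(L_i\otimes H^{-N}\bigr)
\]
on $X$. It carries tautological sections $a_j$ of $H$ and $m_{ij}$ of $L_i\otimes H^{-N}$. Define a section $s$ of $E$ on $T$ by $s_i=\sum_jm_{ij}a_j^N$. Let $V$ be the zero scheme of $(a_1^N,\dots,a_r^N)$.

The scheme $V$ is irreducible of codimension $r$, and $(m_{ij})$ is invertible at its generic point. Where the $a_j$ do not all vanish, the equations $s_i=0$ are $r$ independent linear conditions on the $m_{ij}$. So Lemma \ref{link} applies. We obtain an integral closed subvariety $\Sigma\subset T$ of codimension $r$, with class
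\[
\rho=\lambda_1\cdots\lambda_r-N^rh^r,
\]
such that the zero scheme of $s$ equals $V$ on $Y_0=T\setminus\Sigma$. Homotopy invariance and the localization sequence give
\begin{equation}\label{chow}
\Ch^{r-1}(Y_0)=\Ch^{r-1}(X),\qquad \Ch^r(Y_0)=\Ch^r(X)/\mathbb F_\ell\,\rho .
\end{equation}

Let $Y\to Y_0$ be a Jouanolou device, let $A$ be the coordinate ring of $Y_H$, and let $P$ correspond to the pullback of $E^*$. Then $\det(P)$ is trivial, and $s$ maps $P$ onto $\langle a_1^N,\dots,a_r^N\rangle$. This ideal has height $r$, because $Y_H\to Y_0$ is smooth and surjective.

\smallskip
\noindent\textbf{Step 2. The module does not split.}
Suppose that $P$ has a unimodular element. Let $\gamma\in\Ch^{r-1}(Y)=\Ch^{r-1}(Y_0)$ be the class given by Proposition \ref{obs}. By \eqref{chow} we may regard $\gamma$ as a polynomial, and the equation $h\gamma=c_r(E)$ says that
\[
h(\gamma-N^rh^{r-1})=u\rho
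\]
in the polynomial ring, for some $u\in\mathbb F_\ell$. Setting $h=0$ gives $u\lambda_1\cdots\lambda_r=0$, so $u=0$. Therefore $\gamma=N^rh^{r-1}$. As $N$ is invertible modulo $\ell$, the second equation of Proposition \ref{obs} becomes
\begin{equation}\label{rel}
\bigl(\lambda_1^{\ell-1}+\dots+\lambda_r^{\ell-1}-rh^{\ell-1}\bigr)h^{r-1}=0\quad\text{in }\Ch^{r+\ell-2}(Y_0).
\end{equation}

We test this relation on a Jouanolou device $J$ of $\PP^{r-1}\times\PP^{\ell-1}$. Map $J$ to $X$ so that $H$ pulls back to $\OO(1,0)$, the bundle $L_3$ pulls back to $\OO(0,1)$, and $L_2,L_4,\dots,L_r$ pull back to trivial bundles.

We lift this map to $T$ as follows. Take for $a_1,\dots,a_r$ the homogeneous coordinates of $\PP^{r-1}$. Their $N$-th powers have no common zero and $J$ is affine. Hence there are sections $m_{2j}$ of $H^{-N}$ on $J$ with $\sum_jm_{2j}a_j^N=1$. Put $m_{ij}=0$ for $i\ne2$. Since $s_2=1$ on $J$, the resulting map $J\to T$ lands in $Y_0$.

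Let $\lambda$ be the class of $\OO(0,1)$. Then $\lambda_3$ pulls back to $\lambda$ and $\lambda_1$ pulls back to $-\lambda$, while $h^r=0$ on $J$. So the left side of \eqref{rel} pulls back to $2\lambda^{\ell-1}h^{r-1}$. This class is non-zero in
\[
\Ch^*(J)=\mathbb F_\ell[h,\lambda]/\langle h^r,\lambda^\ell\rangle .
\]
This contradiction completes the proof.
\end{proof}

\end{document}
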